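\documentclass[english,12pt]{smfart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\swapnumbers
\def\AA{{\mathbf A}}\def\CC{{\mathbf C}}\def\GG{{\mathbf G}}
\def\LL{{\mathbf L}}\def\PP{{\mathbf P}}\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}\def\TT{{\mathbf T}}\def\FF{{\mathbf F}}
\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\def\SL{{\rm SL}}\def\GL{{\rm GL}}\def\ord{{\rm ord}}\def\hsp{{\rm hsp}}
\def\Mm{\cM^{\hat\mu}_k}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Universality of prehomogeneous vector spaces]{Motivic zeta
functions and the universality of prehomogeneous vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

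\subsection{}Suppose a connected reductive group acts linearly on a
vector space $X$, transitively on the complement of an irreducible
hypersurface $f=0$. Sato and Kimura \cite{SK} showed that these
irreducible regular prehomogeneous vector spaces all arise by castling
transformations from 29 reduced types. The effect of castling on the
main invariants of $f$ is multiplication by an elementary factor. This
is due to Shintani for the $b$-function (cf.\ \cite{Ki}), to Igusa
\cite{Ig1} for the $p$-adic zeta function, and to Loeser \cite{Lo} for
the motivic zeta function, and for the motivic Milnor fibre and the
Hodge spectrum at the origin. Loeser also extended his formula to
prehomogeneous vector spaces of arbitrary connected linear groups.

\subsection{}Prehomogeneous vector spaces also supplied early evidence
for the monodromy conjecture \cite{Ig2}, which in its strong form says
that poles of the zeta function of a polynomial give roots of its
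$b$-function. Kimura, Sato and Zhu \cite{KSZ} verified the $p$-adic
statement for the split reduced spaces. We refer to \cite{Ve} for a
survey, and to \cite{DY}, \cite{Wu} for the recent solution for
hyperplane arrangements. All this suggests that relative invariants
have very special singularities, with Milnor fibres of Tate type and
zeta functions given by a finite amount of numerical data.

\subsection{}The purpose of this paper is to show that the opposite is
true. We first prove a castling formula at an arbitrary point (Theorem
\ref{cast}). Away from the origin, the elementary factor is accompanied
by a Radon transform. We deduce that \emph{the class of every projective
variety occurs in local motivic zeta functions in every castling class}
of dimension at least $3$ (Theorem \ref{MT}). One castling
transformation of the determinant is enough to produce every variety in
a motivic Milnor fibre, and we obtain a closed formula for that fibre
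and for its Hodge spectrum (Theorem \ref{milnor} and Corollary
\ref{sp}).

In section \ref{gen} we allow non reductive groups, and then the
singularities themselves become arbitrary. \emph{Every hypersurface
singularity occurs, up to two squares and a smooth factor, on an
irreducible relative invariant of a regular prehomogeneous vector
space} (Theorem \ref{MTbis}). As a consequence, \emph{the motivic
monodromy conjecture for regular prehomogeneous vector spaces is
equivalent to the conjecture for all polynomials}. The same holds for
its strong form, and for the topological form with multiplicities
(Theorem \ref{equiv}). We neither prove nor disprove these conjectures,
and the equivalence is not claimed for reductive groups.

\subsection{}Statements of this kind are known for graph hypersurfaces
\cite{BB}, for moduli spaces \cite{Va} and for quiver Grassmannians
\cite{Re}. The linear algebra in Lemma \ref{rank} is close to that of
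\cite{Re}. The recursion proving Theorem \ref{cast} applies to one column
at a time the homogeneity argument of \cite[Lemma 3.2]{Lo}, which is
also the idea of Igusa's stationary phase formula. The replacement of an
ideal by the general linear combination of its generators, used in
section \ref{gen}, is a known device (cf.\ \cite{Mu}). What we add is that
it can be arranged to yield a prehomogeneous vector space.

\section{Notations and conventions}

\subsection{Grothendieck rings}Throughout, $k$ is a field of
characteristic zero. As in \cite{DL3} and \cite{Lo}, $\cM_k$ is the
Grothendieck ring of $k$-varieties localized at the class $\LL$ of the
affine line, and $\Mm$ is the corresponding ring for varieties with a
good action of $\hat\mu=\varprojlim\mu_n$. In $\Mm$, an affine space
$\AA^r$ with linear action has class $\LL^r$. We map $\cM_k$ to $\Mm$ by
taking trivial actions. For $r\geq1$ we set
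$$
\sigma_r:=\prod_{2\leq i\leq r}(1-\LL^i),\qquad\text{so that}\qquad
[\SL_r]=(-1)^{r-1}\LL^{r(r-1)/2}\sigma_r.
$$

The following lemma will take care of all monodromy actions.

\begin{lem}\label{torus}Let a split torus $\TT$ act on a quasi-projective
variety $Y$, and let $g:Y\to\GG_m$ be semi-invariant with character
$\chi$. If $\lambda$ is a cocharacter with
$n=\langle\chi,\lambda\rangle>0$, then $\mu_n$ acts on $g^{-1}(1)$
through $\lambda$, and the resulting class in $\Mm$ does not depend on
$\lambda$. Moreover, a variety whose $\mu_n$-action extends to $\GG_m$
has the same class as with the trivial action.
\end{lem}

\begin{proof}A variety with an action of a split torus has a dense stable
open subset whose components are of the form $B\times\TT'$, with $\TT'$
a quotient of $\TT$ and trivial action on $B$
\cite[Proposition 4.10]{Th}. By noetherian induction we may assume
$Y=B\times\TT'$. Choose coordinates $\tau_1,\dots,\tau_r$ on $\TT'$ in
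which $\chi=\tau_1^e$ with $e>0$. Then
$$
g^{-1}(1)=\{(b,\tau_1)\mid g(b,1)\tau_1^e=1\}\times\GG_m^{r-1}.
$$
An element $\zeta$ of $\mu_n$ multiplies $\tau_1$ by $\zeta^{n/e}$, so
the action of $\hat\mu$ on the first factor is independent of $\lambda$.
Each of the other factors carries a linear action and has class $\LL-1$.
For the last assertion, let $\GG_m$ act on $Y'$, and apply the first one
to the action of $\GG_m^2$ on $Y'\times\GG_m$, the second projection,
and the cocharacters $(1,n)$ and $(0,1)$.
\end{proof}

\section{Motivic zeta function}

\subsection{}\label{def}We write $\cL_n(X)$ for the scheme of arcs
modulo $t^{n+1}$ on $X$. Let $f$ be a function on a smooth variety $X$
of dimension $D$, and let $S\subset X$ be locally closed. We set
$$
\cX_{n,S}:=\{\varphi\in\cL_n(X)\mid\varphi(0)\in S,\ f(\varphi)=t^n\},
\qquad
Z_{f,S}(T):=\sum_{n\geq0}[\cX_{n,S}]\,\LL^{-nD}T^n
$$
in $\Mm[[T]]$. For $n\geq1$ the group $\mu_n$ acts by the rotation
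$\varphi(t)\mapsto\varphi(\zeta t)$. The coefficient of $T^n$ may equally
be computed in $\cL_\nu(X)$ for any $\nu\geq n$, with the factor
$\LL^{-\nu D}$. We refer to classes normalized in this way as measures.

Note that we include a constant term, the class of $S\cap f^{-1}(1)$.
When $X$ and $S$ are cones and $f$ is homogeneous of degree $d$, we let
$\mu_d$ act on it by homotheties. When $S$ is a rational point $x$ with
$f(x)=0$, this term vanishes and $Z_{f,x}$ is the local motivic zeta
function of Denef and Loeser. We write $Z_f$ for $Z_{f,X}$.

\subsection{}\label{lim}The formula in terms of a resolution
\cite[Theorem 3.3.1]{DL3} shows that $Z_{f,x}$ is a polynomial over $\Mm$ in
series $\LL^aT^b/(1-\LL^aT^b)$ with $a<0$ and $b>0$. On the ring generated
by such series, with $a$ now arbitrary, there is an $\Mm$-algebra
morphism $\lim_{T\to\infty}$ sending each of them to $-1$. The motivic
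Milnor fibre is
$$
\cS_{f,x}:=-\lim_{T\to\infty}Z_{f,x}(T).
$$

\begin{lem}\label{orbit}Let an algebraic group $H$ act on $X$ and
preserve $f$, and let $x\in X(k)$ satisfy $f(x)=0$. Assume that
$S(K)\subset H(K)\,x$ for every field $K$ containing $k$. Then
$Z_{f,S}=[S]\,Z_{f,x}$.
\end{lem}

\begin{proof}Applying the hypothesis to generic points and stratifying
$S$, we may assume there is a morphism $\gamma:S\to H$ with
$\gamma(y)x=y$. Then $(y,\varphi)\mapsto\gamma(y)\varphi$ is an
isomorphism $S\times\cX_{n,x}\to\cX_{n,S}$ commuting with rotation.
\end{proof}

\section{Statement of the main results}

\subsection{}\label{setup}Fix $1\leq r\leq m$. Let
$h:M_{m,r}\to\bigwedge^rk^m$ send a matrix to the exterior product of
its columns, and let $Y$ be the variety of nonzero decomposable vectors.
For a subspace $W$ of $k^m$, we denote by $Y_W\subset Y$ the cone of
vectors whose $r$-plane contains $W$.

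When $m=r_1+r_2$, taking annihilators identifies the cones $Y$ for
$r=r_1$ and $r=r_2$. If the prehomogeneous vector spaces $M_{m,r_1}$ and
$M_{m,r_2}$ are related by a castling transformation, their relative
invariants are the pullbacks of one homogeneous function $f$ on $Y$, and
one of them is irreducible and regular if the other is
(\cite{SK}, \cite[4.1]{Lo}). We always include the homotheties in the
group. A castling class is an equivalence class of irreducible regular
spaces under these transformations.

\begin{theorem}\label{cast}Let $f$ be a homogeneous polynomial of degree
$d\geq1$ on $\bigwedge^rk^m$. Let $x\in M_{m,r}(k)$ have column space
$W$ of dimension $j<r$, and set $c=r-j$. Then
\begin{equation}\label{ecast}
Z_{f\circ h,x}(T)=\LL^{-c(m-j)}\,[\SL_c]
\prod_{m-r<i\leq m-j}\frac{T^d}{1-\LL^{-i}T^d}\ \cdot Z_{f,Y_W}(T)
\end{equation}
in $\Mm[[T]]$.
\end{theorem}

For $x=0$ we have $Y_W=Y$, and comparing the cases $r=r_1$ and $r=r_2$
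gives back the local relation in \cite[Theorem 4.2]{Lo}. For other
points, $Y_W$ is the cone over a smaller Grassmannian, whose position
relative to $f=0$ can be chosen freely. This leads to the following
result.

\begin{theorem}\label{MT}Fix a castling class containing a space of
dimension at least $3$, and integers $N,q\geq1$. There are a space $X$ in
this class, with relative invariant $F$, and series $A$, $B$ in
$\Mm[[T]]$ with the following properties.
\begin{enumerate}
\item[(1)]For every closed subvariety $V$ of $\PP^N$ defined by forms of
degree $q$, there is a point $x\in X(k)$ such that
$$
Z_{F,x}(T)=A(T)-[V]\,B(T).
$$
\item[(2)]The first nonzero coefficient of $B$ is a power of $\LL$ times
the class of a non empty variety with $\hat\mu$-action.
\end{enumerate}
\end{theorem}

For instance, when $k=\CC$, the series $Z_{F,x}$ determines the
Hodge--Deligne polynomial of $V$. This applies already to the castling
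class of a ternary quadratic form.

\section{Proof of Theorems \ref{cast} and \ref{MT}}

\subsection{}We begin with Theorem \ref{cast}, and write $F=f\circ h$.
Since $j<r$, after acting by $\SL_r(k)$ and changing the basis of $k^m$
we may assume that $x=(e_1,\dots,e_j,0,\dots,0)$. For $j\leq i\leq r$,
let $S_i$ be the variety of matrices of rank $i$ of the form
$$
(e_1,\dots,e_j,y_{j+1},\dots,y_i,0,\dots,0).
$$
Thus $S_j=\{x\}$. For $i<r$, let $S_i'$ be obtained from $S_i$ by
allowing column $i+1$ to be arbitrary. It is the disjoint union of
$S_{i+1}$ and of the locus $S_i''$ where that column lies in the span of
the preceding ones.

Let $\GG_m$ act by scaling the last column. This action preserves all
these sets, commutes with rotation of arcs, and has weight $d$ on $F$.
Apply Lemma \ref{torus} to the variety of arcs on which $F$ has order
$n$, with $g$ the coefficient of $t^n$. It shows that for each of our
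sets $S$ the coefficients of $Z_{F,S}$ may be computed with $\mu_d$
acting on the last column. We use this action from now on, also for the
constant terms.

\begin{lem}\label{step}For $j\leq i<r$,
$$
(1-\LL^{i-m}T^d)\,Z_{F,S_i}=\LL^{-m}T^d\,Z_{F,S_{i+1}}.
$$
\end{lem}

\begin{proof}An arc with origin in $S_i$ has its column $i+1$ divisible by
$t$, and $F$ is homogeneous of degree $d$ in that column. So
$\cX_{n,S_i}$ is empty for $n<d$. For $n\geq d$, multiplication of this
column by $t$ maps
$$
\{\varphi\in\cL_n(M_{m,r})\mid\varphi(0)\in S_i',\
F(\varphi)\equiv t^{n-d}\bmod t^{n-d+1}\}
$$
onto $\cX_{n,S_i}$. The map forgets the coefficient of $t^n$ in the column,
on which there is no condition. Hence the source is equivariantly
isomorphic to $\cX_{n,S_i}\times\AA^m$, with a linear action on $\AA^m$,
and
$$
Z_{F,S_i}=\LL^{-m}T^dZ_{F,S_i'}
=\LL^{-m}T^d\,(Z_{F,S_{i+1}}+Z_{F,S_i''}).
$$
Adding to column $i+1$ a combination, with constant coefficients, of the
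first $i$ columns does not change $F$. It gives an isomorphism
$\cX_{n,S_i}\times\AA^i\to\cX_{n,S_i''}$, equivariant for a linear action
on $\AA^i$. Thus $Z_{F,S_i''}=\LL^iZ_{F,S_i}$.
\end{proof}

\begin{lem}\label{last}We have $Z_{F,S_r}=\LL^{jc}\,[\SL_c]\,Z_{f,Y_W}$.
\end{lem}

\begin{proof}Let $I$ be a set of $r$ row indices containing $1,\dots,j$,
and let $Y_I\subset Y$ be the open cone where the corresponding
Pl\"ucker coordinate is nonzero. These cones cover $Y_W$. A matrix in
$h^{-1}(Y_I)$ is uniquely a product $s\,g\,{\rm diag}(1,\dots,1,a)$, where
the rows of $s$ indexed by $I$ form the identity matrix, $g\in\SL_r$ and
$a\in\GG_m$. This identifies $h^{-1}(Y_I)$ with $Y_I\times\SL_r$, in such
a way that scaling the last column acts by homotheties on $Y_I$ and
trivially on $\SL_r$.

Over $Y_W$ the first $j$ columns of $s$ are $e_1,\dots,e_j$. So $S_r$
corresponds to $(Y_W\cap Y_I)\times H$, where $H$ is the subgroup of
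$\SL_r$ fixing the first $j$ basis vectors. The arcs on $\SL_r$ with
origin in $H$ have measure $[H]=\LL^{jc}[\SL_c]$. We conclude by
partitioning $Y_W$ into locally closed cones, each contained in some
$Y_I$, and using Lemma \ref{torus} on $Y$ to pass from homotheties back
to rotation.
\end{proof}

Theorem \ref{cast} follows by applying Lemma \ref{step} for
$i=j,\dots,r-1$ and then Lemma \ref{last}.\qed

\subsection{}\label{radon}We shall use the following special case. Let
$X$ be a vector space of dimension $m$ with a form $f$ of degree $d$. Let
$X^\sharp=(X^*)^{m-1}$ be the castling transform of $X=M_{m,1}$, and let
$f^\sharp=f\circ h$, where $\bigwedge^{m-1}X^*$ is identified with $X$.
Let $\Lambda\subset X$ be a subspace of dimension $N+1\geq2$, and choose
$x\in X^\sharp(k)$ whose columns span the annihilator $W$ of $\Lambda$.
Then $Y_W=\Lambda\setminus0$ and $c=N$, so that
\begin{equation}\label{eradon}
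\begin{gathered}
Z_{f^\sharp,x}=C(T)\,Z_{f,\Lambda\setminus0},\\
C(T):=\LL^{-N(N+1)}[\SL_N]\prod_{2\leq i\leq N+1}\frac{T^d}{1-\LL^{-i}T^d}.
\end{gathered}
\end{equation}
We now need subspaces $\Lambda$ which meet only two orbits outside the
origin, one of them along the cone over $V$.

\begin{lem}\label{rank}Set $\rho=\binom{N+q}{q}$. There is an integer
$\ell$, depending only on $N$ and $q$, such that for every
$V\subset\PP^N$ defined by forms of degree $q$ there is an
$(\ell,\rho)$ matrix $R(z)$ of linear forms in $z_0,\dots,z_N$ having
rank $\rho-1$ on $V$ and rank $\rho$ on $\PP^N\setminus V$.
\end{lem}

\begin{proof}Let $\xi$ be a linear form on the space of forms of degree
$q$ in variables $w_0,\dots,w_N$. Let $R(z)$ be the matrix of the system
$$
z_i\,\xi(w_jp)-z_j\,\xi(w_ip)=0,\qquad z_i\,\xi(Q)=0,
$$
where $0\leq i,j\leq N$, $p$ runs over the monomials of degree $q-1$, and
$Q$ runs over $\rho$ forms, possibly zero, defining $V$. For $z\neq0$ the
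first equations say that $\xi$ kills all forms vanishing at $z$, that
is, $\xi$ is a multiple of evaluation at $z$. A nonzero such $\xi$
satisfies the second equations if and only if $z$ lies on $V$.
\end{proof}

Since $\rho\geq2$, the linear map $z\mapsto R(z)$ is injective. By adding
rows and columns of zeros we may regard it as taking values in any
larger space of matrices.

\subsection{}We can now prove Theorem \ref{MT}. Start from a space of
dimension $m\geq3$ in the given class. Define $a_0=a_1=1$ and
$a_{i+1}=ma_i-a_{i-1}$. The differences $a_i-a_{i-1}$ are strictly
increasing. Since $ma_i=a_{i-1}+a_{i+1}$, the space
$k^m\otimes k^{a_i}\otimes k^{a_{i+1}}$ is a castling transform of
$k^m\otimes k^{a_i}\otimes k^{a_{i-1}}$. So all these spaces belong to the
class, with the special linear groups acting on the last two factors.

Choose $i$ such that $a'=a_{i-1}$, $a=a_i$ and $b=a_{i+1}$ satisfy
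$a\geq\ell$ and $a-a'\geq\rho$. Let
$X_0=k^m\otimes k^a\otimes k^b=M_{ma,b}$, and write its relative invariant
as $f_0=f\circ h$, with $f$ of degree $\delta$. Fix a nonzero vector
$e\in k^m$. For $j\leq\rho$, let $z_j(T)$ be the local zeta function of
$f_0$ at a point $e\otimes R$ with $R\in M_{a,b}(k)$ of rank $j$. As
$j<a\leq b$, the matrices of rank $j$ form a single orbit under
$\SL_a\times\SL_b$ over every field. In particular $z_j$ does not depend
on $R$.

By Theorem \ref{cast}, $z_j$ is divisible by $T^{\delta(b-j)}$. We claim
that the coefficient of $T^{\delta(b-\rho)}$ in $z_\rho$ is a power of
$\LL$ times the class of a non empty variety. Indeed, take
$y\in X_0(k)$ with $f_0(y)\neq0$. Its column space has codimension
$ma-b=a'$ in $k^m\otimes k^a$, so it meets $e\otimes k^a$ in dimension at
least $a-a'\geq\rho$. It therefore contains the column space $W$ of some
$e\otimes R$ with $R$ of rank $\rho$. Then $Y_W\cap f^{-1}(1)$ is not
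empty, and the claim follows from (\ref{ecast}). This coefficient is
also the first nonzero coefficient of $z_\rho-z_{\rho-1}$.

Now let $\Lambda\subset X_0$ be the space of all $e\otimes R(z)$, with
$R(z)$ as in Lemma \ref{rank}. By Lemma \ref{orbit},
\begin{equation}\label{two}
Z_{f_0,\Lambda\setminus0}
=(\LL-1)\bigl(([\PP^N]-[V])\,z_\rho+[V]\,z_{\rho-1}\bigr).
\end{equation}
By (\ref{eradon}) the theorem holds with $X=X_0^\sharp$, $F=f_0^\sharp$,
$$
A=(\LL-1)[\PP^N]\,C\,z_\rho\qquad\text{and}\qquad
B=(\LL-1)\,C\,(z_\rho-z_{\rho-1}).\eqno\square
$$

\section{Applications to the Milnor fibre and the Hodge spectrum}

\subsection{}For the determinant everything can be made explicit. The
castling transform $M_{e,e}^\sharp$ is the irreducible regular
prehomogeneous vector space
$$
(\SL_e\times\SL_e\times\GL_{e^2-1},\ k^e\otimes k^e\otimes k^{e^2-1}).
$$
We denote by $F_e=\det^\sharp$ its relative invariant.

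\begin{theorem}\label{milnor}Let $V$ be a closed subvariety of $\PP^N$,
with $N\geq1$. For every large enough $e$ there are a rational point $x$
and an integer $c\geq1$ such that
\begin{equation}\label{emilnor}
\cS_{F_e,x}=(1-\LL)\,\sigma_N\,\sigma_c\,
\bigl([\PP^N]-\LL^{c+1}[V]\bigr)
\end{equation}
in $\Mm$. Consequently, once the $\LL^i-1$ are inverted, the motivic
Milnor fibres of irreducible regular prehomogeneous vector spaces span
$\cM_k$ over $\ZZ[\LL^{\pm1},(\LL^i-1)^{-1}]_{i\geq1}$.
\end{theorem}

\begin{proof}Apply Theorem \ref{cast} with $r=m=e$. Then $Y_W=\GG_m$, $f$
is its coordinate and $Z_{f,Y_W}=1$. So the local zeta function of the
determinant at a matrix of corank $c\geq1$ is
$$
\zeta_c(T)=\LL^{-c^2}[\SL_c]\prod_{1\leq i\leq c}\frac{T}{1-\LL^{-i}T}.
$$
Its limit at infinity is $-\sigma_c$, and that of $C(T)$ is $-\sigma_N$.
Take $q$, $\rho$, $\ell$ and $R(z)$ as in Lemma \ref{rank}. Let $e\geq\ell$
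with $c:=e-\rho\geq1$, and let $\Lambda\subset M_{e,e}$ be the image of
$R$. With $x$ as in \ref{radon}, we find as in (\ref{two}) that
\begin{equation}\label{edet}
Z_{F_e,x}=(\LL-1)\,C\,
\bigl(([\PP^N]-[V])\,\zeta_c+[V]\,\zeta_{c+1}\bigr).
\end{equation}
Taking the limit and using $\sigma_{c+1}=(1-\LL^{c+1})\sigma_c$ gives
(\ref{emilnor}). For the last assertion, in which monodromy actions are
forgotten, note that classes of projective varieties generate the
Grothendieck group, and that $\cS=1$ at a smooth point of $F_e=0$.
\end{proof}

\subsection{}Assume $k=\CC$. Let $\chi_h$ be the Hodge characteristic and
$\hsp$ the spectrum map, as in \cite{DL3} or \cite[\S6]{Lo}. Denef and
Loeser \cite{DL2} proved that $\chi_h(\cS_{f,x})$ is the alternating sum of
the classes of the cohomology groups of the Milnor fibre. The Hodge
spectrum in $D$ variables is
$\hsp(f,x)=(-1)^{D-1}\hsp(\chi_h(\cS_{f,x})-1)$.

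\begin{cor}\label{sp}In Theorem \ref{milnor}, assume $k=\CC$ and $V$
smooth. Every simple Hodge structure occurring in $H^*(V,\QQ)$ and not of
Tate type occurs, up to a Tate twist, in the weight graded pieces of the
cohomology of the Milnor fibre of $F_e$ at $x$. Furthermore
$$
\hsp(F_e,x)=1-\prod_{i=1}^N(1-t^i)\prod_{i=2}^c(1-t^i)
\Bigl(\sum_{p=0}^Nt^p-t^{c+1}\sum_p(-1)^p\chi(V,\Omega_V^p)\,t^p\Bigr).
$$
\end{cor}

\begin{proof}The Grothendieck group of Hodge structures is a free
$\ZZ[\LL^{\pm1}]$-module on the simple Hodge structures up to twist. The
twists of a given one occur in $H^*(V,\QQ)$ in degrees of the same
parity, so its coefficient in $\chi_h(V)$ is nonzero. If it is not of
Tate type, its coefficient in the Hodge characteristic of
(\ref{emilnor}) is then nonzero as well. The formula follows from
(\ref{emilnor}), since $D=e^2(e^2-1)$ is even.
\end{proof}

\begin{remark}Take $k=\QQ$. For almost all $p$, counting points in
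(\ref{edet}) computes the Igusa zeta function of $F_e$ on the residue
class of $x$ modulo $p$ (cf.\ \cite{DL2}). It has the form
$\alpha-\beta\cdot\#V(\FF_p)$, with $\alpha$ and $\beta\neq0$ rational
functions of $p$ and $p^{-s}$. Thus, for the spaces of Sato and Kimura,
the dependence on $p$ of these integrals is as complicated as that of
the number of points of an arbitrary projective variety.
\end{remark}

\section{The general case}\label{gen}

\subsection{}We now allow any connected linear algebraic group having a
dense orbit in a vector space $X$. Following \cite{SK}, such a space is
regular if it has a relative invariant $\Phi$ for which the rational map
$d\log\Phi:X\dashrightarrow X^*$ is dominant.

\begin{theorem}\label{MTbis}Let $V\subsetneq\PP^{n-1}$ be a closed
subscheme defined by forms of degree $d\geq1$. There is a regular
prehomogeneous vector space $X$ of a connected solvable group, of some
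dimension $D$, with an irreducible relative invariant $f$ having the
following properties.
\begin{enumerate}
\item[(1)]Setting $J_V(T)=\sum_{j\geq0}[\cL_j(V)]\,T^j$, we have in
$\Mm[[T]]$
$$
Z_f(T)=\LL^{D-n-2}(\LL-1)\,
\frac{[\PP^n]-(1-T)\,J_V(\LL^{-n}T)}{(1-\LL^{-1}T)(1-\LL^{-n-1}T^d)}.
$$
\item[(2)]If $V$ is defined by the homogenization of a polynomial
$g(z_1,\dots,z_{n-1})$, then $X$ has an open subset isomorphic to
$\GG_m\times\AA^{D-1}$ on which
$$
f=y_1y_2+y_3\,g(z),
$$
where $y_1,y_2,y_3,z_1,\dots,z_{n-1}$ are among the coordinates of
$\AA^{D-1}$.
\end{enumerate}
\end{theorem}

Where $y_3\neq0$, the hypersurface in (2) is isomorphic to the product of
$y_1y_2+g(z)=0$ with a smooth variety. We prove the theorem in the next
three subsections.

\subsection{Construction}Let $U=\AA^{n+1}$, with coordinates
$v=(u,v_1,\dots,v_n)$, and view $\PP^{n-1}$ as the hyperplane $u=0$ of
$\PP(U)$. Let $E$ be the space of forms of degree $d$ on $U$ spanned by
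the equations of $V$ and by all multiples of $u$. On $X'=U\times E$
consider the polynomial
$$
f(v,P)=P(v).
$$
It is irreducible, because it is linear in $P$ and the elements of $E$
have no common factor. We let three groups act linearly on $X'$.

(a) The group $G_1$ of maps $\gamma:(u,v')\mapsto(\alpha u,\beta v'+ua)$,
with $\alpha,\beta\in\GG_m$ and $a\in\AA^n$, acts on forms of degree $d$
by scalars modulo multiples of $u$. So it preserves $E$, and it acts on
$X'$ by $(v,P)\mapsto(\gamma v,P\circ\gamma^{-1})$, fixing $f$.

(b) The group $\GG_m$ acts by scaling $P$.

(c) Let $\Theta$ be the vector group of linear maps $\theta:U\to E$ such
that $\theta(v)(v)=0$ identically. It acts by
$(v,P)\mapsto(v,P+\theta(v))$, fixing $f$.

The first two groups normalize the third, so
$G'=(G_1\times\GG_m)\ltimes\Theta$ is connected and solvable, with relative
invariant $f$. We claim that it is transitive on $\{uf\neq0\}$. Using (a)
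and (b) we may move any point of this set to $(e_0,u^d+P)$, with
$e_0=(1,0,\dots,0)$ and $P(e_0)=0$. Write $P=\sum_{i=1}^nv_iQ_i$ with $Q_i$
of degree $d-1$. Define $\theta$ on the standard basis by
$$
\theta(e_0)=-P,\qquad\theta(e_i)=uQ_i\quad(1\leq i\leq n).
$$
These forms lie in $E$, and $\theta(v)(v)=-uP(v)+u\sum v_iQ_i(v)=0$. So
$\theta$ lies in $\Theta$, and it moves our point to $(e_0,u^d)$. This
proves the claim.

To obtain a regular space, take $X=X'\oplus X'^*$, with points $(y,\xi)$.
We add to $G'$ the scalings of $\xi$ and the maps
$(y,\xi)\mapsto(y,\xi+\omega(y,\cdot))$, with $\omega$ an alternating form
on $X'$. The resulting group is again connected and solvable. For
$y\neq0$, every linear form vanishing at $y$ is of the form
$\omega(y,\cdot)$. So the group is transitive on $\{uf\Phi\neq0\}$, where
$\Phi=\xi(y)$. Since $\Phi$ is a relative invariant and a non degenerate
quadratic form, $X$ is regular. We regard $f$ as a function on $X$.

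\subsection{Proof of (1)}\label{count}Scaling $P$ has weight $1$ on $f$, so
by Lemma \ref{torus} all classes may be computed with trivial action.
For an arc $v$ on $U$, let $\ord E(v)$ be the least order of $P(v)$ for
$P\in E$. Let $\alpha_i$ be the measure of $\{\ord E(v)=i\}$, and set
$\alpha(T)=\sum_i\alpha_iT^i$.

If $v\in\cL_\nu(U)$ and $\ord E(v)=i\leq\nu$, the linear map $P\mapsto P(v)$
on $\cL_\nu(E)$ has image the multiples of $t^i$. Its fibre over $t^\nu$ is
therefore an affine subspace of codimension $\nu+1-i$. If
$\ord E(v)>\nu$, this fibre is empty. Summing over $i$ and $\nu$ gives
$$
Z_f(T)=\LL^{D-n-2}\,\frac{\alpha(T)}{1-\LL^{-1}T}.
$$
The substitution $v\mapsto tv$ shows that the arcs with origin $0$
contribute $\LL^{-n-1}T^d\alpha(T)$ to $\alpha(T)$. On $U\setminus0$, the
space $E$ generates the ideal of the punctured cone over $V$, which is a
$\GG_m$-torsor over $V$. So the arcs with nonzero origin and
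$\ord E(v)\geq i$ have measure $(\LL-1)[\PP^n]$ for $i=0$, and
$(\LL-1)[\cL_{i-1}(V)]\LL^{-(i-1)n}$ for $i\geq1$. Hence
$$
(1-\LL^{-n-1}T^d)\,\alpha(T)
=(\LL-1)\bigl([\PP^n]-(1-T)J_V(\LL^{-n}T)\bigr).
$$

\subsection{Proof of (2)}Let $\hat g(v_1,\dots,v_n)=v_1^dg(z)$, with
$z_i=v_{i+1}/v_1$. An element of $E$ is uniquely of the form
$uQ+c\hat g$, with $Q$ of degree $d-1$. On the open set $v_1\neq0$ put
$$
y_1=u,\qquad y_2=Q(v),\qquad y_3=cv_1^d.
$$
Together with $v_1$, the $z_i$, the coordinates of $\xi$ and the
coefficients of $Q$ other than that of $v_1^{d-1}$, these functions
identify the open set with $\GG_m\times\AA^{D-1}$, and
$f=y_1y_2+y_3g(z)$.\qed

\subsection{}\label{loc}Suppose now that $g\neq0$ and $g(0)=0$. For
$\varepsilon=0,1$, let $x_\varepsilon$ be a rational point of the above
open set with $y_1=y_2=0$, $z=0$ and $y_3=\varepsilon$. Let $\gamma_j$ be
the measure of the set of arcs on $\AA^{n-1}$ with origin $0$ on which
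$g$ has order $>j$, and set $\Gamma(T)=\sum_{j\geq0}\gamma_jT^j$. Note that
$1-(1-T)\Gamma(T)$ is the naive local motivic zeta function of $g$
\cite{DL2}, which lies in the ring of \ref{lim}. In particular $\Gamma$
lies in that ring and has limit $0$.

\begin{lem}\label{local}The following relations hold in $\Mm[[T]]$:
\begin{align}
Z_{f,x_0}(\LL T)&=\frac{T}{1-T}\bigl(1-(1-\LL T)\Gamma(T)\bigr),
\label{e0}\\
Z_{f,x_1}(\LL T)&=\LL\,Z_{g,0}(T)+(\LL-1)\frac{T}{1-T}\bigl(\Gamma(T)-1\bigr).
\label{e1}
\end{align}
\end{lem}

\begin{proof}At $x_0$ we argue as in \ref{count}, scaling $(y_2,y_3)$ to
dispose of the action. The arcs $(y_1,z)$ through $0$ on which the ideal
$(y_1,g)$ has order $i\geq1$ have measure
$\gamma_{i-1}\LL^{1-i}-\gamma_i\LL^{-i}$. Given such an arc, the condition
$f=t^\nu$ on arcs $(y_2,y_3)$ through $0$ is affine linear of codimension
$\nu-i$ if $\nu>i$, and has no solution otherwise. Summation gives
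(\ref{e0}).

At $x_1$ we replace $y_1$ by $y_1/y_3$. Since $y_3(0)=1$, the condition
becomes $y_1y_2+g(z)=t^\nu$ modulo $t^{\nu+1}$. The arcs with
$\ord\, y_1\geq\nu$ contribute $\LL^{1-\nu}$ times the coefficient of
$T^\nu$ in $Z_{g,0}$. If $\ord\, y_1=a$ with $1\leq a<\nu$, the condition
requires $\ord\, g(z)>a$ and then determines $y_2$ modulo $t^{\nu+1-a}$.
This locus is thus equivariantly isomorphic to
$$
\{\ord\, y_1=a\}\times\{\ord\, g(z)>a\}\times\AA^a,
$$
times the affine space of jets of the unused coordinates. On this
product, rotation extends to $\GG_m$. By Lemma \ref{torus} its measure is
$(\LL-1)\LL^{-\nu}\gamma_a$. Summation gives (\ref{e1}).
\end{proof}

Taking the limit in (\ref{e1}) yields $1-\cS_{f,x_1}=\LL(1-\cS_{g,0})$, in
agreement with the motivic Thom--Sebastiani theorem (cf.\ \cite{DL3}).
So for $k=\CC$ we have $\hsp(f,x_1)=\pm t\,\hsp(g,0)$: up to sign and this
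shift, every Hodge spectrum comes from a regular prehomogeneous vector
space.

We write $b_{f,x}$ for the local $b$-function. The next lemma also follows
from Saito's Thom--Sebastiani theorem \cite{Sa}; we include a direct
proof.

\begin{lem}\label{bf}Both $b_{f,x_0}(s)$ and $b_{f,x_1}(s)$ divide
$(s+1)\,b_{g,0}(s+1)$.
\end{lem}

\begin{proof}Write $b=b_{g,0}$ and $g_1=y_3g$. Composing the functional
equation of $g$ with $\partial_{y_3}$ gives an operator $P(s)$ in $y_3$ and
$z$, defined near $z=0$, with $P(s)g_1^{s+1}=(s+1)b(s)g_1^s$. Let
$\vartheta=y_1\partial_{y_1}$. For every integer $s\geq0$, the binomial
formula gives
\begin{align*}
P(s-\vartheta)f^{s+1}
&=\sum_{j=0}^s\binom{s+1}{j}(s+1-j)\,b(s-j)\,(y_1y_2)^jg_1^{s-j}\\
&=(s+1)\,b(s-\vartheta)f^s.
\end{align*}
The identity therefore holds with $s$ an indeterminate. As
$\vartheta=\partial_{y_1}y_1-1$, we have $b(s-\vartheta)=b(s+1)+P'(s)y_1$
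for some operator $P'(s)$. Since $(s+1)y_1f^s=\partial_{y_2}f^{s+1}$, we
obtain
$$
(s+1)b(s+1)f^s=\bigl(P(s-\vartheta)-P'(s)\partial_{y_2}\bigr)f^{s+1}.
$$
\end{proof}

\subsection{}Call $a/b$ the slope of $1-\LL^aT^b$, for $b\geq1$. For a
polynomial $f$ and a rational zero $x$, consider the following forms of
the monodromy conjecture (cf.\ \cite{DL1}, \cite{DL2}, \cite{Ve}).
\begin{enumerate}
\item[(M1)]$Z_{f,x}$ becomes a polynomial after multiplication by
finitely many factors $1-\LL^aT^b$ whose slopes are congruent modulo
$\ZZ$ to roots of $b_{f,x}$.
\item[(M2)]The same holds with slopes which are roots of $b_{f,x}$.
\item[(M3)]The product $b_{f,x}(s)Z^{\rm top}_{f,x}(s)$ is a polynomial,
where $Z^{\rm top}_{f,x}$ is the local topological zeta function.
\end{enumerate}
For $k=\CC$, by the theorem of Malgrange and Kashiwara, the condition in
(M1) means that $\exp(2\pi ia/b)$ is a monodromy eigenvalue at points of
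$f=0$ arbitrarily close to $x$.

\begin{theorem}\label{equiv}If one of {\rm(M1)}, {\rm(M2)}, {\rm(M3)} holds
at all rational zeros of all irreducible relative invariants of regular
prehomogeneous vector spaces of connected solvable groups over $k$, then
it holds at all rational zeros of all non constant polynomials over $k$.
\end{theorem}

\begin{proof}Let $g$ be a polynomial with a zero which we translate to the
origin, and take $f$, $x_0$, $x_1$ as in \ref{loc}. Assume (M1) or (M2)
for $f$ at both points. Call a slope admissible if it is allowed for $g$
in the form under consideration. The substitution $T\mapsto\LL T$ raises
slopes by $1$. So, by Lemma \ref{bf}, the left hand sides of (\ref{e0}) and
(\ref{e1}) have denominators whose slopes are admissible or zero.
Solving (\ref{e0}) for $\Gamma$ and then (\ref{e1}) for $Z_{g,0}$ introduces
only the factors $1-\LL T$ and $1-T$. Hence $P_1P_2Z_{g,0}$ is a
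polynomial, where $P_1$ is a product of factors with admissible slopes
and $P_2$ is a product of factors with slopes $\geq0$.

We have to remove $P_2$, which requires care because $\Mm$ has zero
divisors. By \ref{lim}, $P_3Z_{g,0}$ is a polynomial for some product $P_3$
of factors with negative slopes. A prime ideal of $\ZZ[\LL^{\pm1},T]$
containing $P_2$ and $P_3$ contains two factors with different slopes, so
$\LL$ and $T$ are roots of unity modulo that prime. There are finitely
many minimal such primes. Therefore $(1-\LL^{-M}T^M)^\kappa$ lies in the
ideal $(P_2,P_3)$ for some $M,\kappa\geq1$, and
$(1-\LL^{-M}T^M)^\kappa P_1Z_{g,0}$ is a polynomial. This is what we
wanted, since $-1$ is a root of $b_{g,0}$.

Finally assume (M3) for $f$ at $x_0$. The topological zeta function is
obtained from the naive motivic one by setting $T=\LL^{-s}$ and taking
Euler characteristics \cite[\S2.3]{DL2}. The naive zeta function of $f$ at
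$x_0$ is $(\LL-1)Z_{f,x_0}$, as one sees by scaling $(y_2,y_3)$. So
(\ref{e0}) gives
$$
Z^{\rm top}_{f,x_0}(s)=\frac{1+s\,Z^{\rm top}_{g,0}(s+1)}{(s+1)^2}.
$$
With Lemma \ref{bf} it follows that $(s-1)\,b_{g,0}(s)Z^{\rm top}_{g,0}(s)$
is a polynomial. The poles of $Z^{\rm top}_{g,0}$ are negative, so the
factor $s-1$ may be dropped.
\end{proof}

\end{document}
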